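\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\widehat H_c}
\newcommand{\Gc}{\widehat\Gamma_c}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fib}{Fib}

\title{A Short Proof of the Arithmetic Wu Formula}
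\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the arithmetic Wu formula of Carmeli, Shusterman and Zehavi,
\[
        v_X=\Sq^{-1}\bigl(w(\tau_f+\OO_X^{\oplus3})\bigr),
\]
for a regular scheme \(X\) that is flat and projective over a ring of \(S\)-integers in which \(2\) is invertible. The discrepancy between the two sides is a cohomology class compatible with closed immersions. By Jouanolou's device, any such class is pulled back from \(\Spec\Z[1/2]\). There it is trivial, by the parity of the central binomial coefficients and a check at the primes \(3\) and \(5\). The argument needs neither flatness nor projectivity, and gives a Wu formula for every regular separated scheme of finite type over \(\Z[1/2]\). We also recover the finite-field formula and the generalized Hecke theorem.
\end{abstract}

\tableofcontents

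\section{Introduction}

A mod-\(2\) cohomology theory with Steenrod squares and a duality pairing has a Wu class \(v\), defined by \(\int\Sq(x)=\int x\cdot v\). A Wu formula computes this class from the tangent bundle. Such formulas are known for:
\begin{enumerate}
\item closed smooth manifolds, by Wu's theorem \(\Sq(v_M)=w(TM)\)~\cite[\S11]{MS};
\item smooth proper varieties over finite fields of odd characteristic, by Feng~\cite[Theorem~6.5]{Feng}; and
\item regular schemes that are flat and projective over rings of \(S\)-integers containing \(1/2\), by Carmeli, Shusterman and Zehavi~\cite{CSZ}.
\end{enumerate}
One classical proof of the first embeds the manifold in Euclidean space, where there is nothing to compute; see~\cite{AH}. Our aim is to prove the third in the same way.

Write \(H^*(X)\) for \'etale cohomology with coefficients in \(\FF_2\). When \(2\) is invertible on \(X\), we identify all Tate twists of \(\FF_2\) with \(\FF_2\), and \(\beta\in H^1(X)\) denotes the Kummer class of \(-1\). Total classes live in \(\prod_{n\ge0}H^n(X)\), on which the total square \(\Sq\) is a ring automorphism. We denote the total \'etale Stiefel--Whitney class by \(w\), and the virtual tangent bundle of a morphism \(f\) by \(\tau_f\).

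Put \(G:=\operatorname{Gal}(\C/\R)\). For \(s\colon X\to\Spec\Z\) separated of finite type and \(F\) a constructible sheaf of \(\FF_2\)-modules, the modified compactly supported groups \(\Hc^*(X;F)\) are the cohomology groups of
\begin{equation}\label{eq:modified}
        \Fib\bigl(R\Gamma(\Spec\Z;Rs_!F)\longrightarrow R\Gamma_c(X_\C;F)^{tG}\bigr),
\end{equation}
where \((-)^{tG}\) is the Tate construction; see~\cite[\S2]{GS}. Using \((-)^{hG}\) instead defines groups \(H_c^*(X;F)\), with a comparison map \(\gamma\colon H_c^*\to\Hc^*\). We omit \(F\) when \(F=\FF_2\).

\begin{theorem}[Arithmetic Wu formula~{\cite[\S1]{CSZ}}]\label{thm:main}
Let \(K\) be a number field and \(B=\Spec\OO_{K,S}\), with \(2\) invertible on \(B\). Let \(X\) be regular, and let \(f\colon X\to B\) be flat and projective of pure relative dimension \(d\). There are canonical stable Steenrod operations
\[
        \Sq^r\colon\Hc^q(X)\longrightarrow\Hc^{q+r}(X)\qquad(q\in\Z,\ r\ge0).
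\]
The Wu class \(v_X=\sum_nv_{X,n}\), determined through Artin--Verdier duality by \(\int_X\Sq^n(x)=\int_Xx\cdot v_{X,n}\) for \(x\in\Hc^{2d+3-n}(X)\), is
\[
        v_X=\Sq^{-1}\bigl(w(\tau_f+\OO_X^{\oplus3})\bigr).
\]
\end{theorem}

The proof becomes easier when the class of schemes is enlarged. Put \(B_0:=\Spec\Z[1/2]\), and call a scheme \emph{admissible} if it is connected, regular, and separated of finite type over \(B_0\). An admissible scheme \(X\) satisfies duality in degree \(N_X:=2\dim X+1\), so it has a Wu class. Let \(\tau_X\) be the virtual tangent bundle of \(X\to B_0\).

\begin{theorem}[Wu formula over \({\Z[1/2]}\)]\label{thm:absolute}
Every admissible scheme \(X\) satisfies
\[
        v_X=\Sq^{-1}\bigl(w(\tau_X+\OO_X^{\oplus3})\bigr).
\]
\end{theorem}

This includes schemes over finite fields of odd characteristic, where it gives Feng's formula without assuming properness. It also yields the second main result of~\cite{CSZ}.

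\begin{theorem}[Generalized Hecke theorem~{\cite[\S1]{CSZ}}]\label{thm:hecke}
Let \(f\colon X\to B\) be as in Theorem~\ref{thm:main}, where now \(B\) may also be the spectrum of a finite field of odd characteristic. There are universal polynomials \(P_{m,r}\in\FF_2[\beta,c_1,\dots,c_{\lfloor m/2\rfloor}]\) of weighted degree \(m\) that compute the degree-\(m\) part of \(\Sq^{-1}w(\xi)\) for all \(\xi\in K^0(X)\) of rank \(r\), and
\[
        v_{X,m}=P_{m,\,d+3\dim B}\bigl(\beta,\overline c_1(\tau_f),\overline c_2(\tau_f),\dots\bigr).
\]
For \(2m>N_X\), this class is orthogonal to \(\gamma\bigl(H_c^{N_X-m}(X)\bigr)\). It is then zero if \(B\) is finite, if \(K\) is totally imaginary, or if \(\beta=0\) on \(X\).
\end{theorem}

\subsection{Proof strategy}

The proof in~\cite{CSZ} constructs the operations, together with products on the arithmetic boundary diagram, from relative \'etale shapes. It then extends Benoist's relative Wu theorem~\cite[Theorem~2.5]{Benoist} to modified compact support, applies this to \(f\), and computes the Wu class of each base \(B\). We shorten all three steps.

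\paragraph{The operations.}
Modified compact support is an exact functor on \'etale sheaves of spectra. The Cartan formula is an identity between maps of such sheaves, so it holds after applying any exact functor. No shapes are needed, and neither is a ring structure on the Tate construction.

\paragraph{The geometry.}
We measure the failure of Theorem~\ref{thm:absolute} by a class \(e_X\), and show that it commutes with closed immersions. Embedding Jouanolou's affine model of \(X\) in an affine space then shows that \(e_X\) is pulled back from \(B_0\). We push forward only along closed immersions. Thus we do not use Benoist's theorem, a Wu formula for projective bundles, or the compatibility of Gysin maps with composition. Compatibility with traces is automatic, since \(\FF_2\) has only one nonzero element.

\paragraph{The base.}
It remains to treat \(\Z[1/2]\), which takes a few lines and requires no comparison of local and global traces. The field \(K\) enters only at the end, when \(\tau_X\) is replaced by \(\tau_f\).

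\begin{remark}[Earlier work]
The idea of defining the operations by maps of coefficient spectra is from~\cite{CSZ}, where the sheaf-theoretic description also appears. The same paper contains the Thom-class computation for immersions, which follows Benoist, the squares of \(\beta^k\) in Tate cohomology, and the instability arguments of \S\ref{ssec:bases} and \S\ref{sec:hecke}. We prove all of these below and assume no result of~\cite{CSZ}. What we add is the reduction in \S\ref{ssec:reduction} and the economies just described.

Jouanolou's device~\cite{Jou}, as extended by Thomason~\cite[Proposition~4.4]{Wei}, is a familiar tool in Riemann--Roch arguments; see for instance~\cite{Deg}. Navarro and Navarro~\cite{NN} derive a non-projective Riemann--Roch theorem from closed immersions and duality by a different method. That \(\Z[1/2]\) can be probed by \(\R\) and small finite fields is suggested by the work of Dwyer and Friedlander~\cite{DF}.
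\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:background} states the standard results that we use. Section~\ref{sec:operations} constructs the operations. Theorems~\ref{thm:absolute} and~\ref{thm:main} are proved in Section~\ref{sec:wu}, and Theorem~\ref{thm:hecke} in Section~\ref{sec:hecke}.

\section{Background}\label{sec:background}

We recall duality and purity in \S\ref{ssec:duality}, and characteristic classes in \S\ref{ssec:classes}. All schemes in this section are admissible.

\subsection{Duality and purity}\label{ssec:duality}

\begin{theorem}[Artin--Verdier duality; {\cite[Theorem~4.6, Lemma~3.7, Theorem~3.9]{GS}}]\label{thm:duality}
There is a trace \(\int_X\colon\Hc^{N_X}(X)\to\FF_2\) such that, for every constructible sheaf \(F\) of \(\FF_2\)-modules and every \(r\in\Z\), the Yoneda pairing
\[
        \Hc^{N_X-r}(X;F)\times\Ext^r_{X,\FF_2}(F,\FF_2)\longrightarrow\Hc^{N_X}(X)\xrightarrow{\ \int_X\ }\FF_2
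\]
is a perfect pairing of finite groups.
\end{theorem}

Taking \(F=\FF_2\) shows that \(\int_X\) is an isomorphism and that \(\Hc^q(X)=0\) for \(q>N_X\). We extend \(\int_X\) by zero to the other degrees.

Let \(i\colon Z\hookrightarrow T\) be a closed immersion of codimension \(c=\dim T-\dim Z\), with normal bundle \(N_i\). We have \(H_Z^*(T)=\Ext^*(i_*\FF_2,\FF_2)\) and \(\Hc^*(Z)=\Hc^*(T;i_*\FF_2)\). Yoneda composition therefore makes \(H_Z^*(T)\) a module over \(H^*(Z)\), and gives a product \(\Hc^*(Z)\times H_Z^*(T)\to\Hc^*(T)\). For \(x\in\Hc^*(Z)\), \(a\in H_Z^*(T)\), \(b\in H^*(Z)\) and \(b'\in H^*(T)\), one has
\begin{equation}\label{eq:assoc}
        (x\cdot b)\cdot a=x\cdot(b\cdot a),\qquad(x\cdot a)\cdot b'=(x\cdot i^*b')\cdot a.
\end{equation}

\begin{theorem}[Gabber's purity theorem; {\cite[Th\'eor\`eme~3.1.1, Proposition~2.3.2]{Riou}}]\label{thm:purity}
The module \(H_Z^*(T)\) is free of rank one over \(H^*(Z)\), generated by the Thom class \(s_i\in H_Z^{2c}(T)\). Thom classes commute with base changes that preserve regularity and codimension.
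\end{theorem}

We also use homotopy invariance: pullback \(H^*(X)\to H^*(Y)\) is an isomorphism when \(Y\to X\) is, Zariski-locally on \(X\), an affine space~\cite[XV, Corollaire~2.2]{SGA4}.

\subsection{Characteristic classes}\label{ssec:classes}

For a vector bundle \(E\) on \(X\) with zero section \(z\), the class \(w(E)\) is defined by \(\Sq(s_z)=w(E)\cdot s_z\). It is natural and multiplicative in short exact sequences, so it extends to \(K^0(X)\). For a line bundle,
\begin{equation}\label{eq:line}
        w(L)=1+\beta+\overline c_1(L).
\end{equation}
See~\cite[Lemmas~2.3 and~2.4]{Benoist} for these facts.

An admissible scheme has an ample family of line bundles~\cite[II, Corollaire~2.2.7.1]{SGA6}, and a morphism \(g\colon Y\to X\) of admissible schemes is a local complete intersection. The dual of its cotangent complex thus has a class \(\tau_g\in K^0(Y)\). This is the relative tangent bundle if \(g\) is smooth, and \(-N_g\) if \(g\) is a closed immersion. It is additive under composition, so it is the usual virtual tangent bundle when \(g\) is projective, and
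\begin{equation}\label{eq:tau}
        \tau_Y=\tau_g+g^*\tau_X.
\end{equation}

\section{Steenrod operations on modified compact support}\label{sec:operations}

We define the operations in \S\ref{ssec:construction} and establish their two basic properties in \S\ref{ssec:formal}. In this section, schemes are only required to be separated and of finite type over \(\Z\).

\subsection{Construction}\label{ssec:construction}

Let \(\D(X)\) be the \(\infty\)-category of hypercomplete \'etale sheaves of spectra on \(X\). Write \(\mathbb S\) for its unit and \(H\) for the constant sheaf with value \(H\FF_2\). The \(H\)-modules in \(\D(X)\) form the derived category of sheaves of \(\FF_2\)-modules~\cite[\S2.1.2]{SAG}. The classical Steenrod squares are represented by maps of spectra, which give maps \(\sq^r\colon H\to\Sigma^rH\).

For any exact functor \(\Phi\) from \(\D(X)\) to spectra, put
\[
        \Phi^q:=\pi_{-q}\Phi(H),\qquad\Sq^r:=\Phi(\sq^r)\colon\Phi^q\longrightarrow\Phi^{q+r}.
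\]
These operations satisfy \(\Sq^0=\mathrm{id}\) and the Adem relations, because the maps \(\sq^r\) do. They commute with natural transformations of exact functors. Global sections, with or without supports, give the usual \'etale Steenrod squares.

\begin{definition}[Compact support functors]\label{def:functors}
Choose a dense open immersion \(j\colon X\hookrightarrow\bar X\) with \(\bar X\) proper over \(\Z\). For \(F\in\D(X)\), set
\[
        \Gamma_\fin(F):=\Gamma(\bar X;j_!F),\qquad M(F):=\Gamma(\bar X_\C;j_!F).
\]
Restriction to \(\bar X_\R\) gives a map \(\Gamma_\fin(F)\to\Gamma(\bar X_\R;j_!F)=M(F)^{hG}\). Define
\[
        \Gamma_c(X;F):=\Fib\bigl(\Gamma_\fin(F)\to M(F)^{hG}\bigr),\qquad
        \Gc(X;F):=\Fib\bigl(\Gamma_\fin(F)\to M(F)^{tG}\bigr).
\]
\end{definition}

These functors are exact. For a constructible sheaf of \(\FF_2\)-modules, \(\Gc(X;F)\) is the spectrum underlying~\eqref{eq:modified}, by proper base change, and similarly for \(\Gamma_c\). We have therefore defined operations \(\Sq^r\) on \(H_c^*(X)\) and \(\Hc^*(X)\). They commute with \(\gamma\) and with the maps in the defining long exact sequences.

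\begin{lemma}[Canonicity]\label{lem:canonical}
The operations do not depend on \(\bar X\), and they commute with proper pullback. For a closed immersion \(i\colon Z\hookrightarrow T\), the operation on \(\Hc^*(Z)=\Hc^*(T;i_*\FF_2)\) is induced by \(i_*(\sq^r)\).
\end{lemma}

\begin{proof}
Let \(g\colon Y\to X\) be proper. After replacing \(\bar Y\) by the closure of \(Y\) in \(\bar Y\times\bar X\), it extends to \(\bar g\colon\bar Y\to\bar X\). Properness and density give \(\bar g^{-1}(X)=Y\), so \(\bar g^*j_!=j_!g^*\). Restriction along \(\bar g\) is thus a transformation \(\Gc(X;F)\to\Gc(Y;g^*F)\), natural in \(F\in\D(X)\), which is the usual pullback on constructible sheaves. Naturality for \(\sq^r\) gives the assertion about pullbacks. The case \(g=\mathrm{id}\) gives independence, since two compactifications are dominated by a third. For the last assertion, take \(g=i\) and use naturality for \(i_*(\sq^r)\). The same argument applies to \(\Gamma_c\).
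\end{proof}

\begin{remark}
These are the operations of~\cite[\S3.2]{CSZ}. There \(\sq^r\) is applied to cochains on the shapes of \(\bar X\), of its boundary, and of their complex fibers. By the defining property of the shape, cochains with values in an Eilenberg--Mac Lane spectrum are the global sections of the constant sheaf, naturally in maps of spectra. This turns their diagram into that of Definition~\ref{def:functors}, as they also observe.
\end{remark}

\subsection{The Cartan formula and instability}\label{ssec:formal}

Let \(i\colon Z\hookrightarrow T\) be a closed immersion, possibly the identity, and let \(\mu\colon H\otimes H\to H\) be the multiplication. A class \(a\in H_Z^p(T)\) is a map \(i_*\mathbb S\to\Sigma^pH\). The corresponding element of \(\Ext^p(i_*\FF_2,\FF_2)\) is
\[
        m_a:=\mu\circ(H\otimes a)\colon\ i_*H=H\otimes i_*\mathbb S\longrightarrow\Sigma^pH.
\]
For an exact functor \(\Phi\) on \(\D(T)\) and \(x\in\pi_*\Phi(i_*H)\), put \(x\cdot a:=\Phi(m_a)(x)\) and \(\Sq^k(x):=\Phi(i_*\sq^k)(x)\). For \(\Phi=\Gc(T;-)\), these are the Yoneda product and, by Lemma~\ref{lem:canonical}, the operation on \(\Hc^*(Z)\).

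\begin{lemma}[Cartan formula]\label{lem:cartan}
One has \(\Sq^n(x\cdot a)=\sum_{k+l=n}\Sq^k(x)\cdot\Sq^l(a)\).
\end{lemma}

\begin{proof}
The classical Cartan formula is the identity \(\sq^n\circ\mu=\sum_{k+l=n}\mu\circ(\sq^k\otimes\sq^l)\) of maps of spectra~\cite[Part~III, \S12]{Adams}. Pass to constant sheaves and precompose with \(H\otimes a\). This gives
\[
        \sq^n\circ\,m_a=\sum_{k+l=n}m_{\Sq^l(a)}\circ i_*(\sq^k).
\]
Now apply \(\Phi\).
\end{proof}

\begin{lemma}[Instability]\label{lem:instability}
If \(\Phi\) is \(\Gamma_\fin\) or \(\Gamma_c(X;-)\), then \(\Sq^r\) vanishes on \(\Phi^q\) for \(r>q\).
\end{lemma}

\begin{proof}
For a constant sheaf with value a spectrum \(E\), the spectrum \(\Phi(E)\) is an iterated fiber of restriction maps between spectra \(\Gamma(Y;E)\), where \(Y\) is \(\bar X\), \(\bar X\setminus X\), or the base change of one of these to \(\R\). Since \(\Omega^\infty\Gamma(Y;E)=\Gamma(Y;\Omega^\infty E)\), the space \(\Omega^\infty\Phi(E)\) is a functor of the pointed space \(\Omega^\infty E\), and this functor takes a point to a point. So \(\Sq^r\) on \(\Phi^q\) is induced by the Steenrod square \(K(\FF_2,q)\to K(\FF_2,q+r)\). That map is null for \(r>q\).
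\end{proof}

\section{Wu classes and the Wu formula}\label{sec:wu}

We prove Theorem~\ref{thm:absolute} in \S\S\ref{ssec:immersions}--\ref{ssec:base} and deduce Theorem~\ref{thm:main} in \S\ref{ssec:bases}. Schemes are again admissible. Put
\[
        W_X:=w(\tau_X+\OO_X^{\oplus3}).
\]
Since \(\Hc^*(X)\) is bounded above, the total square of a class \(x\in\Hc^*(X)\) is a finite sum, and so is its product with a total class.

\begin{definition}[Defect class]\label{def:defect}
The \emph{defect} of \(X\) is the class \(e_X\in\prod_{m\ge0}H^m(X)\) with
\[
        \int_Xx\cdot e_X=\int_X\Sq(x)\cdot W_X^{-1}\qquad\text{for all }x\in\Hc^*(X).
\]
\end{definition}

It exists and is unique by Theorem~\ref{thm:duality}, and \(e_{X,0}=1\). Our goal is to show that \(e_X=1\).

\subsection{Closed immersions}\label{ssec:immersions}

\begin{lemma}[cf.~{\cite[proof of Theorem~2.5]{Benoist}}]\label{lem:thom}
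For a closed immersion \(i\colon Z\hookrightarrow T\), one has \(\Sq(s_i)=w(N_i)\cdot s_i\).
\end{lemma}

\begin{proof}
Blow up \(T\times\A^1\) along \(Z\times0\) and remove the strict transform of \(T\times0\). The result is a regular scheme \(D\) over \(\A^1\), with a closed immersion \(k\colon Z\times\A^1\hookrightarrow D\). The fiber of \(k\) at \(1\) is \(i\), and its fiber at \(0\) is the zero section of \(N_i\)~\cite[\S5.1]{Fulton}. By purity, \(\Sq(s_k)=u\cdot s_k\) for some class \(u\) on \(Z\times\A^1\). Restricting to the two fibers gives \(\Sq(s_i)=u|_1\cdot s_i\) and \(u|_0=w(N_i)\). Homotopy invariance gives \(u|_1=u|_0\).
\end{proof}

\begin{proposition}[Restriction of the defect]\label{prop:immersion}
For a closed immersion \(i\colon Z\hookrightarrow T\), one has \(i^*e_T=e_Z\).
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:trace}
        \int_Tx\cdot s_i=\int_Zx\qquad(x\in\Hc^*(Z)).
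\end{equation}
Both sides vanish outside degree \(N_Z=N_T-2c\). Since \(s_i\neq0\), duality on \(T\) for the sheaf \(i_*\FF_2\) shows that the left side is a nonzero functional on \(\Hc^{N_Z}(Z)\cong\FF_2\). There is only one such functional, which proves the claim.

Next, \eqref{eq:tau} gives \(i^*W_T=W_Z\cdot w(N_i)\). Using \eqref{eq:assoc}, \eqref{eq:trace}, and Lemmas~\ref{lem:cartan} and~\ref{lem:thom}, we find
\begin{align*}
        \int_Zx\cdot i^*e_T
        &=\int_T(x\cdot s_i)\cdot e_T
        =\int_T\Sq(x\cdot s_i)\cdot W_T^{-1}\\
        &=\int_Z\Sq(x)\cdot w(N_i)\cdot i^*W_T^{-1}
        =\int_Z\Sq(x)\cdot W_Z^{-1}.
\end{align*}
This is the defining property of \(e_Z\).
\end{proof}

\subsection{Reduction to \texorpdfstring{$\Z[1/2]$}{Z[1/2]}}\label{ssec:reduction}

\begin{lemma}[Jouanolou--Thomason]\label{lem:jouanolou}
For every admissible \(X\), there is a morphism \(\pi\colon Y\to X\) such that \(Y\) is affine and admissible and \(\pi^*\colon H^*(X)\to H^*(Y)\) is an isomorphism.
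\end{lemma}

\begin{proof}
Choose line bundles \(L_1,\dots,L_n\) and sections \(\sigma_k\) of \(L_k\) whose nonvanishing loci \(X_k\) are affine and cover \(X\). These come from an ample family; for \(X\) projective over an affine base, take the homogeneous coordinates. Let \(Y\) be cut out of the total space of \(\bigoplus_kL_k^{-1}\) by the equation \(\sum_k\sigma_kt_k=1\). Over \(X_k\) we can solve for \(t_k\), so \(Y\) is locally an affine space over \(X\). Hence \(Y\) is admissible and \(\pi^*\) is an isomorphism. The functions \(\sigma_kt_k\) on \(Y\) sum to \(1\), and the nonvanishing locus of \(\sigma_kt_k\) is a principal open subset of the affine scheme \(\pi^{-1}(X_k)\). So \(Y\) is affine.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigidity}
For every admissible \(X\), the class \(e_X\) is the pullback of \(e_{B_0}\).
\end{proposition}

\begin{proof}
Let \(p\colon\A^n_X\to X\) be the projection. Restriction to the zero section is inverse to \(p^*\), and by Proposition~\ref{prop:immersion} it takes \(e_{\A^n_X}\) to \(e_X\). Hence \(e_{\A^n_X}=p^*e_X\).

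Now let \(g\colon Y\to X\) be any morphism with \(Y\) affine and admissible. Choose a closed immersion \(\iota\colon Y\hookrightarrow\A^n_{B_0}\). Since \(X\) is separated, \((g,\iota)\colon Y\to\A^n_X\) is a closed immersion, and therefore
\[
        e_Y=(g,\iota)^*p^*e_X=g^*e_X.
\]
Apply this to \(\pi\colon Y\to X\) from Lemma~\ref{lem:jouanolou}, and to \(Y\to B_0\). We get \(\pi^*e_X=e_Y=\pi^*(e_{B_0}|_X)\), and \(\pi^*\) is injective.
\end{proof}

\subsection{The defect of \texorpdfstring{$\Z[1/2]$}{Z[1/2]}}\label{ssec:base}

\begin{proposition}\label{prop:base}
One has \(e_{B_0}=1\).
\end{proposition}

\begin{proof}
Write \(e_{B_0}=1+e_1+e_2+\cdots\), and note that \(W_{B_0}=(1+\beta)^3\) and \(N_{B_0}=3\).

\medskip\noindent\emph{Degree one.}
Let \(p\) be an odd prime and \(P=\Spec\FF_p\). Then \(\Hc^*(P)=H^*(P)\) lies in degrees \(0\) and \(1\), and \(\Sq\) acts on it as the identity. Also \(\tau_P=-\OO_P\), so \(W_P=(1+\beta)^2=1\). Thus \(e_P=1\), and \(e_1\) vanishes on \(P\) by Proposition~\ref{prop:immersion}. By Kummer theory, \(e_1\) is the class of one of the units \(\pm1,\pm2\). But \(-1\) is not a square modulo \(3\), and neither \(2\) nor \(-2\) is a square modulo \(5\). So \(e_1=0\).

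\medskip\noindent\emph{Degrees \(m\ge2\).}
Compactify by \(j\colon B_0\hookrightarrow\Spec\Z\). The complex fiber is a point, so the functor \(M(-)^{tG}\) has cohomology \(\widehat H^*(G;\FF_2)=\FF_2[\beta^{\pm1}]\), on which \(\beta\in H^1(B_0)\) acts as the generator. Here \(\Sq(1)=1\), since \(1\) comes from \(H^0(B_0)\). By Lemma~\ref{lem:cartan}, \(\Sq(y\cdot\beta)=\Sq(y)\cdot\beta(1+\beta)\) in \(\FF_2((\beta))\) for every \(y\). Hence
\[
        \Sq(\beta^k)=\beta^k(1+\beta)^k\qquad(k\in\Z).
\]
Consider the exact sequence
\[
        \FF_2\cdot\beta^{q-1}\xrightarrow{\ \partial\ }\Hc^q(B_0)\longrightarrow H^q(\Spec\Z;j_!\FF_2).
\]
The map \(\partial\) is natural in the coefficient sheaf, so it commutes with \(\Sq\) and with multiplication by \(\beta\). The group on the right is the cohomology of \(\Spec\Z\) relative to the closed point \((2)\). It vanishes for \(q\le1\), because \(\Spec\Z\) is connected and \(\mathbf Q\) has no unramified quadratic extension. So \(\Hc^{3-m}(B_0)\) is spanned by \(x:=\partial(\beta^{2-m})\). Finally,
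\[
        \int_{B_0}x\cdot e_m
        =\int_{B_0}\partial\bigl(\beta^{2-m}(1+\beta)^{2-m}(1+\beta)^{-3}\bigr)
        =\binom{-m-1}{m}\int_{B_0}\partial(\beta^2)=0,
\]
since \(\binom{-m-1}{m}=\pm\binom{2m}{m}\) is even. By duality, \(e_m=0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
By Propositions~\ref{prop:rigidity} and~\ref{prop:base}, \(e_X=1\). That is, \(\int_Xy=\int_X\Sq(y)\cdot W_X^{-1}\) for all \(y\in\Hc^*(X)\). Take \(y=x\cdot\Sq^{-1}(W_X)\). The Cartan formula gives \(\int_Xx\cdot\Sq^{-1}(W_X)=\int_X\Sq(x)\), so \(v_X=\Sq^{-1}(W_X)\).
\end{proof}

\subsection{Other bases}\label{ssec:bases}

The passage from \(\tau_X\) to \(\tau_f\) amounts to Hecke's theorem that the different is a square~\cite[Satz~176]{Hecke}, away from \(2\). We deduce it from Theorem~\ref{thm:absolute}.

\begin{lemma}\label{lem:different}
For \(B=\Spec\OO_{K,S}\) with \(2\) invertible, one has \(w(\tau_B)=1\).
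\end{lemma}

\begin{proof}
As \(B\) is Dedekind and \(\tau_B\) has rank zero, \(\tau_B=L-\OO_B\) for a line bundle \(L\). By Theorem~\ref{thm:absolute} and~\eqref{eq:line},
\[
        \Sq(v_B)=\bigl(1+\beta+\overline c_1(L)\bigr)(1+\beta)^2.
\]
Degree one gives \(v_{B,1}=\beta\), and degree two then gives \(v_{B,2}=\overline c_1(L)\).

The cofiber of \(\Gamma_c(B;H)\to\Gc(B;H)\) is \(\Fib\bigl(M(H)^{hG}\to M(H)^{tG}\bigr)=M(H)_{hG}\). This spectrum is connective, because \(B_\C\) is a finite set of points. So \(\gamma\colon H_c^1(B)\to\Hc^1(B)\) is surjective, and Lemma~\ref{lem:instability} shows that \(\Sq^2\) vanishes on \(\Hc^1(B)\). Thus \(\overline c_1(L)=v_{B,2}=0\), and \(w(L)=w(\OO_B)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operations were constructed in \S\ref{ssec:construction}. For the formula we may work on one connected component, so that \(X\) is admissible with \(N_X=2d+3\). By~\eqref{eq:tau} and Lemma~\ref{lem:different}, \(w(\tau_X)=w(\tau_f)\). Now apply Theorem~\ref{thm:absolute}.
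\end{proof}

\begin{remark}[Finite fields]\label{rem:finite}
Let \(f\colon X\to\Spec k\) be a morphism with \(X\) admissible and \(k\) a finite field. Then \(X_\C\) is empty, so \(\Hc^*(X)\) is the usual compactly supported cohomology. Moreover \(\tau_X=\tau_f-\OO_X\) and \((1+\beta)^2=1\). Theorem~\ref{thm:absolute} therefore reads \(v_X=\Sq^{-1}(w(\tau_f))\).
\end{remark}

\section{The generalized Hecke theorem}\label{sec:hecke}

For completeness we derive Theorem~\ref{thm:hecke}. The deduction is that of~\cite[\S5.1]{CSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
The series \(T(t):=1+\sum_{s\ge0}t^{2^s}\) satisfies \(T(t+t^2)=1+t\), so \(\Sq(T(\beta))=1+\beta\). Let \(L\) be a line bundle, and put \(x=\overline c_1(L)\) and \(u=x/(1+\beta)\). Restricting the identity that defines \(w(L)\) to the zero section gives \(\Sq(x)=x(1+\beta+x)\). Hence \(\Sq(T(\beta)^{-2}x)=u+u^2\), and
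\[
        \Sq\Bigl(T(\beta)\,T\bigl(T(\beta)^{-2}x\bigr)\Bigr)=(1+\beta)(1+u)=w(L).
\]
By the splitting principle, a bundle \(\xi\) of rank \(r\) with Chern roots \(x_i\) satisfies
\[
        \Sq^{-1}w(\xi)=T(\beta)^r\prod_iT\bigl(T(\beta)^{-2}x_i\bigr).
\]
The product over \(i\) is a multiplicative sequence in the Chern classes with coefficients in \(\FF_2[[\beta]]\), so the identity extends to virtual bundles. Let \(P_{m,r}\) be the degree-\(m\) part of the right side. The formula for \(v_{X,m}\) follows from Theorem~\ref{thm:main} and Remark~\ref{rem:finite}.

Suppose that \(2m>N_X\). For \(y\in H_c^{N_X-m}(X)\), Lemma~\ref{lem:instability} gives
\[
        \int_X\gamma(y)\cdot v_{X,m}=\int_X\gamma(\Sq^my)=0.
\]
In the three special cases, \(X_\R\) is empty or is a \(\C\)-scheme. Then \(M(H)\) is induced from the trivial subgroup, so \(M(H)^{tG}=0\) and \(\Gc(X;H)=\Gamma_\fin(H)\), compatibly with the operations. By Lemma~\ref{lem:instability}, \(\Sq^m\) vanishes on all of \(\Hc^{N_X-m}(X)\), and so \(v_{X,m}=0\).
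\end{proof}

\end{document}
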